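\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Short}{\mathrm{Short}}
\newcommand{\Circ}{\mathrm{Circ}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of exponential decay of correlations\\ in the two-dimensional random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that, in the Ising model on $\Z^2$ with an i.i.d.\ Gaussian external field of any positive variance, the influence of the boundary on a spin decays exponentially at every temperature. The only external input is the FKG inequality; in particular, the Aizenman--Burchard theorem used in the earlier proofs is not needed.
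\end{abstract}

\section{Introduction}

Fix $\epsilon>0$ and let $h=\{h_v: v\in\Z^2\}$ be independent centered Gaussian variables of variance $\epsilon^2$, with law $\P$ and expectation $\E$. Write $o$ for the origin and $\Lambda_N=[-N,N]^2\cap\Z^2$. For a finite set $V\subset\Z^2$, let $E(V)$ be the set of nearest-neighbor edges with at least one endpoint in $V$, and let $\partial V$ be the set of their endpoints outside $V$. The random field Ising model (RFIM) on $V$ at temperature $T=1/\beta\in(0,\infty)$, with plus or minus boundary condition, is the probability measure
\begin{equation}\label{eq-def-mu}
\mu^{V,\pm}(\sigma)=\frac{1}{Z^{V,\pm}}\exp\Big(\beta\sum_{uv\in E(V)}\sigma_u\sigma_v+\beta\sum_{v\in V}h_v\sigma_v\Big)
\end{equation}
on configurations $\sigma\in\{-1,1\}^{\Z^2}$ that equal $\pm1$ off $V$. At $T=0$ it is the point mass at the almost surely unique configuration of least energy. Expectation under a measure $\mu$, with the field held fixed, is written $\langle\cdot\rangle_\mu$.

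\begin{theorem}\label{thm-main}
For every $\epsilon>0$ there is $c=c(\epsilon)>0$ such that, for all $T\in[0,\infty)$ and $N\geq1$,
$$\E\big(\langle\sigma_o\rangle_{\mu^{\Lambda_N,+}}-\langle\sigma_o\rangle_{\mu^{\Lambda_N,-}}\big)\leq c^{-1}e^{-cN}\,.$$
\end{theorem}

Theorem~\ref{thm-main} is due to Ding and Xia \cite{DX21} and to Aizenman, Harel and Peled \cite{AHP20}; that $c$ can be chosen independently of $T$ is part of the statement in \cite{AHP20}. It quantifies the prediction of Imry and Ma \cite{IM75} that any amount of disorder destroys long-range order in the plane. Aizenman and Wehr \cite{AW90} confirmed the prediction by showing that the left side tends to zero. A first rate was found by Chatterjee \cite{Cha18}, and a power law by Aizenman and Peled \cite{AP19}. For strong disorder, exponential decay had been known much earlier \cite{Ber85,FI84}. In dimension three the conclusion fails when both disorder and temperature are low \cite{Imb85,BK88}.

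The proofs in \cite{DX21,AHP20} share a plan, which we keep. One bounds crossing probabilities for a disagreement percolation away from $1$, concludes that paths of disagreement are long, and turns this into a fast power law and then into exponential decay. In both papers the second step appeals to the theorem of Aizenman and Burchard \cite{AB99} on the dimension of random curves. The third step is a multi-scale perturbation of the field along adaptive couplings in \cite{DX21}, and a combination of concentration and anti-concentration bounds in \cite{AHP20}. The present proof uses none of these tools, for the following reasons.
\begin{itemize}
\item The power law comes from one linear inequality between first moments, \eqref{eq-recursion} below. It requires only that paths across an annulus of size $n$ be longer than $\lambda n$ for a single large constant $\lambda$.
\item A bound of this strength involves a fixed number of scales, and these can be treated one at a time by counting (Section~\ref{sec-distance}).
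\item Temperature enters through independent marks on the edges. The one free energy estimate that we need follows by asking that the marks on a cut be absent (Section~\ref{sec-tension}). The same estimate, with a random shift of the field, gives the crossing bound (Section~\ref{sec-circuit}).
\end{itemize}

Several ingredients are borrowed, although we prove all of them. The two-replica representation is that of Chayes, Machta and Redner \cite{CMR98}. It plays the role of the extended model of \cite{AHP20}, and the swapping of clusters also appears in \cite{vdB93,She05}. The integral formula for the surface tension and its Gaussian averaging come from \cite{AW90,AP19}, and its relation to a non-crossing probability comes from \cite{AHP20}. From \cite{DX21} we take the idea of cutting along level sets of the intrinsic distance, the comparison of a box with its translates through a quantile, and the passage from circuits to rectangles. The principle that a curve which is straight at no scale must be long is that of \cite{AB99}. The final step from a fast power law to exponential decay is standard; see \cite[Appendix A]{AP19}.

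Section~\ref{sec-positive} proves the theorem for $T>0$, with constants that do not depend on $T$. Section~\ref{sec-zero} obtains the case $T=0$ as a limit.

\section{Exponential decay at positive temperatures}\label{sec-positive}

Throughout this section $0<\beta<\infty$, and no constant depends on $\beta$. We write $\#S$ for the cardinality of a set, $|x|$ for the Euclidean norm, and $|\gamma|$ for the number of edges of a path.

\subsection{Outline of the proof}\label{sec-outline}

For $v\in V$, put
$$D^V_v=D^V_v(h)=\tfrac12\big(\langle\sigma_v\rangle_{\mu^{V,+}}-\langle\sigma_v\rangle_{\mu^{V,-}}\big)\qquad\mbox{and}\qquad m_N=\E D^{\Lambda_N}_o\,.$$
Our goal is an exponential bound on $m_N$. Given the field, sample $\sigma^+$ from $\mu^{V,+}$, sample $\sigma^-$ from $\mu^{V,-}$, and \emph{mark} each edge with probability $1-e^{-4\beta}$, all independently. Call the resulting law $\pi^V$. An edge $uv\in E(V)$ is \emph{open} if it is marked and
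$$\sigma^+_u=\sigma^+_v\neq\sigma^-_u=\sigma^-_v\,.$$
Let $\cC^V$ be the graph formed by the open edges that are joined to $\partial V$ by open paths. We will see that $D^V_v=\pi^V(v\in\cC^V)$. The joint law of the field, the spins and the marks is denoted by $\P\otimes\pi^V$.

For an integer $n\geq1$ we work with the sets
$$B=\Lambda_{10n},\qquad \Lambda=\Lambda_{40n},\qquad A=\Lambda\setminus B,\qquad U=\{v\in\Z^2:30n\leq|v|_\infty\leq31n\}\,.$$
Let $\Short_K$ be the event that $\cC^A$ contains a path in $U$, with fewer than $K$ edges, from $\{|v|_\infty=31n\}$ to $\{|v|_\infty=30n\}$. Note that $\Short_n$ is empty. The \emph{surface tension} is
\begin{equation}\label{eq-def-T}
\cT(h)=\int_{-\infty}^{\infty}\sum_{v\in B}D^\Lambda_v(h+s\one_B)\,ds\,.
\end{equation}
The theorem rests on two propositions.

\begin{prop}\label{prop-tension}
For every field $h$ and all integers $n,K\geq1$,
$$\cT(h)\leq\frac8K\sum_{v\in U}D^A_v(h)+480n\,\pi^A(\Short_K)\,.$$
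\end{prop}

\begin{prop}\label{prop-distance}
For every integer $\lambda\geq1$ there is $n_0=n_0(\epsilon,\lambda)$ such that $\P\otimes\pi^A(\Short_{\lambda n})\leq n^{-3}$ for all $n\geq n_0$.
\end{prop}

We apply Proposition~\ref{prop-tension} twice.
\begin{itemize}
\item With $K=n$, it shows that the probability of a circuit of disagreement is bounded away from $1$ (Lemma~\ref{lem-circuit}). This forces paths of disagreement to bend at every scale, which gives Proposition~\ref{prop-distance}.
\item With $K=\lambda n$, it gives $\E\cT\leq O(nm_n/\lambda+n^{-2})$. On the other hand, the average of $h$ over $B$ is spread over an interval of length about $\epsilon/n$, so $\E\cT$ is at least of order $\epsilon nm_{50n}$. For large $\lambda$ these two bounds yield $m_n=O(n^{-3})$, and a Peierls argument finishes the proof.
\end{itemize}

\subsection{Swapping and domination}

We use the following standard consequence of the FKG inequality \cite{FKG71}: for every field, if $V'\subset V$, then $\mu^{V',+}$ stochastically dominates $\mu^{V,+}$, and $\mu^{V,-}$ stochastically dominates $\mu^{V',-}$. In particular,
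\begin{equation}\label{eq-monotone}
D^V_v\leq D^{V'}_v\qquad\mbox{for }v\in V'\subset V\,.
\end{equation}

Call $v$ a disagreement if $\sigma^+_v\neq\sigma^-_v$. Under $\pi^V$, the probability of a given pair $(\sigma^+,\sigma^-)$ with a given set of open edges is $(Z^{V,+}Z^{V,-})^{-1}$ times a \emph{weight}. The weight is the product of $e^{\beta h_v(\sigma^+_v+\sigma^-_v)}$ over $v\in V$ and of the following factors over $uv\in E(V)$:
$$\begin{cases}
e^{2\beta}-e^{-2\beta}&\mbox{if $uv$ is open},\\
e^{-2\beta}&\mbox{if $uv$ is not open and both $u,v$ are disagreements},\\
1&\mbox{if exactly one of $u,v$ is a disagreement},\\
e^{2\beta\sigma^+_u\sigma^+_v}&\mbox{if neither is a disagreement}.
\end{cases}$$
(In the second line, either $\sigma^+_u\neq\sigma^+_v$, or the edge is unmarked and contributes $e^{2\beta}e^{-4\beta}$.) The same formula holds for any pair of boundary conditions, and the total weight is then the product of the two partition functions. Inspecting the factors, we see that \emph{the weight is unchanged if $\sigma^+$ and $\sigma^-$ are swapped on a union of open clusters}, the set of open edges being kept. Here a vertex with no open edge counts as a cluster.

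\begin{lemma}\label{lem-basic}
(a) For $v\in V$ we have $D^V_v=\pi^V(v\in\cC^V)>0$.

(b) Let $V_1,\ldots,V_m\subset V$ be at mutual distances greater than $1$. Let $\mathcal E_i$ be an increasing property of subgraphs of $\Z^2$ that depends only on the edges in $E(V_i)$. Then
$$\P\otimes\pi^V(\cC^V\in\mathcal E_i\mbox{ for all }i)\leq\prod_{i=1}^m\P\otimes\pi^{V_i}(\cC^{V_i}\in\mathcal E_i)\,.$$
\end{lemma}
\begin{proof}
(a) On $\cC^V$ we have $(\sigma^+,\sigma^-)=(1,-1)$. On the event $v\notin\cC^V$, swapping the cluster of $v$ is a weight-preserving involution that reverses the sign of $\sigma^+_v-\sigma^-_v$. This gives the identity, and the probability is clearly positive.

(b) The graph $\cC^V$ is the cluster of $\partial V$ among the marked edges of $E(V)$ having $(\sigma^+,\sigma^-)=(1,-1)$ at both ends. So it increases with $\sigma^+$ and decreases with $\sigma^-$. Put $V'=\bigcup_iV_i$. By stochastic domination we can couple $\pi^V$ and $\pi^{V'}$, with the same marks, so that every edge of $\cC^V$ in $E(V')$ belongs to $\cC^{V'}$. Under $\P\otimes\pi^{V'}$, the parts of $\cC^{V'}$ in the sets $E(V_i)$ are independent and distributed as $\cC^{V_i}$.
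\end{proof}

\subsection{Proof of Proposition~\ref{prop-tension}}\label{sec-tension}

We first bound $\cT$ in terms of the probability that $A$ is not crossed, and then give a way of preventing a crossing.

\medskip\noindent{\bf Step 1.} For signs $a,b$, let $Z^{ab}$ be the partition function on $A$ with spins $a$ on $\partial\Lambda$ and spins $b$ on $B$. In the field $h+s\one_B$, the derivative of $\log(Z^{\Lambda,+}/Z^{\Lambda,-})$ with respect to $s$ is $2\beta$ times the integrand in \eqref{eq-def-T}. As $s\to\pm\infty$ the spins in $B$ freeze to $\pm1$, and $Z^{\Lambda,+}/Z^{\Lambda,-}$ tends to $Z^{+\pm}/Z^{-\pm}$. Hence
$$e^{-2\beta\cT}=\frac{Z^{+-}Z^{-+}}{Z^{++}Z^{--}}\,.$$
Let $\mathcal N$ be the event, under $\pi^A$, that no open path joins $\partial\Lambda$ to $B$. On $\mathcal N$, swap the two configurations on $B$ and on all open clusters that meet $B$. This map is injective and preserves weights, and its image has boundary conditions $+-$ and $-+$. Therefore
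\begin{equation}\label{eq-no-crossing}
e^{-2\beta\cT}\geq\pi^A(\mathcal N)\,.
\end{equation}

\noindent{\bf Step 2.} Fix $0\leq k<K$. Call a path \emph{$k$-admissible} if it starts on $\partial\Lambda$, avoids $\Lambda_{30n-1}$, and uses at most $k$ edges with both endpoints in $U$. Let $S_k\supset\partial\Lambda$ be the set of endpoints of open $k$-admissible paths, and put $S_{-1}=\emptyset$. Let $\Pi_k$ be the set of edges $uv$ with $u\in S_k$ and $v\notin S_k$ such that
$$\mbox{either}\quad v\in\Lambda_{30n-1}\,,\qquad\mbox{or}\quad u,v\in U\mbox{ and }u\notin S_{k-1}\,.$$
No other edge leaving $S_k$ is open, since it would extend an open path to an open $k$-admissible one ending outside $S_k$. So $\mathcal N$ occurs if no edge of $\Pi_k$ is marked.

Changing the marks on $\Pi_k$ does not change $S_{k-1}$ or $S_k$. Indeed, whatever these marks are, an open $k$-admissible path uses no edge of $\Pi_k$: it would reach the first such edge $uv$ at its endpoint $u\in S_k$, and would then either enter $\Lambda_{30n-1}$ or use more than $k$ edges in $U$. Thus, given the spins, $S_{k-1}$ and $S_k$, the edges of $\Pi_k$ are independently unmarked with probability $e^{-4\beta}$. By Jensen's inequality,
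$$\pi^A(\mathcal N)\geq\langle e^{-4\beta\#\Pi_k}\rangle_{\pi^A}\geq e^{-4\beta\langle\#\Pi_k\rangle_{\pi^A}}\,,$$
and \eqref{eq-no-crossing} gives $\cT\leq2\langle\#\Pi_k\rangle_{\pi^A}$.

At most $240n$ edges enter $\Lambda_{30n-1}$. If one of them lies in $\Pi_k$, then an open $k$-admissible path reaches $\{|v|_\infty=30n\}$, and its portion after the last visit to $\{|v|_\infty=31n\}$ shows that $\Short_K$ occurs. Hence
$$\#\Pi_k\leq4\,\#\big((S_k\setminus S_{k-1})\cap U\big)+240n\,\one_{\Short_K}\,.$$
The sets $(S_k\setminus S_{k-1})\cap U$ are disjoint and consist of vertices of $\cC^A$. Averaging over $0\leq k<K$ and using Lemma~\ref{lem-basic}(a) proves the proposition.\qed

\subsection{A bound on crossing probabilities}\label{sec-circuit}

Let $\Circ$ be the event that $\cC^\Lambda$ contains a circuit in $B\setminus\Lambda_n$ surrounding $\Lambda_n$.

\begin{lemma}\label{lem-circuit}
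There is $\delta=\delta(\epsilon)>0$ such that $\P\otimes\pi^\Lambda(\Circ)\leq1-4\delta$ for all $n\geq1$.
\end{lemma}
\begin{proof}
The idea is that a circuit brings the boundary conditions close to $\Lambda_n$. If circuits were too likely, the disagreement in $\Lambda_n$ would often be as dense as in $U$, and this would persist over a longer range of shifts than Proposition~\ref{prop-tension} allows.

Write $q(h)=\pi^\Lambda(\Circ)$. On $\Circ$, condition on the outermost such circuit, and let $V$ be the set of vertices it encloses, so that $\Lambda_n\subset V\subset B$. The conditioning involves neither the spins in $V$ nor the marks in $E(V)$, and $(\sigma^+,\sigma^-)=(1,-1)$ on the circuit. So the conditional law inside is $\pi^V$, and every vertex of $\cC^V$ lies in $\cC^\Lambda$. By Lemma~\ref{lem-basic}(a) and \eqref{eq-monotone}, for every field,
\begin{equation}\label{eq-transfer}
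D^\Lambda_v\geq q\,D^B_v\qquad\mbox{for }v\in\Lambda_n\,.
\end{equation}

Put $a=1920^2$. Let $t,t'$ be uniform on $[0,a/n]$, independent of each other and of $h$, and include them in $\P$. Define
$$\tilde h=h+t\one_B+t'\one_A\qquad\mbox{and}\qquad X_z=\sum_{v\in z+\Lambda_n}D^{z+B}_v(\tilde h)\,.$$
Let $\mathcal Z$ consist of the $240$ points $z\in n\Z^2$ with $|z|_\infty=30n$, and let $X^*=\max_{z\in\mathcal Z}X_z$. For $z\in\mathcal Z$, the boxes $z+\Lambda_n$ cover $U$ and the boxes $z+B$ lie in $A$. It follows that each such $X_z$ has the law of $X_o$, that $X^*$ is independent of $X_o$, and that $X^*$ is a function of $(h,t')$. We apply in turn \eqref{eq-transfer}, Proposition~\ref{prop-tension} with $K=n$, and \eqref{eq-monotone}:
$$\E\big(q(\tilde h)X_o\mid h,t'\big)\leq\frac na\,\cT(h+t'\one_A)\leq\frac8a\sum_{v\in U}D^A_v(\tilde h)\leq\frac{8\cdot240}{a}X^*=\frac{X^*}{1920}\,.$$
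Since $X^*>0$, we obtain $\E\big(q(\tilde h)\one_{\{X_o\geq X^*\}}\big)\leq\frac1{1920}$. Now choose $\theta$ with $\P(X_o>\theta)\leq\frac1{480}\leq\P(X_o\geq\theta)$. By independence and a union bound,
$$\P(X_o\geq X^*)\geq\P(X_o\geq\theta)\,\P(X^*\leq\theta)\geq\tfrac1{480}\cdot\tfrac12=\tfrac1{960}\,.$$
Subtracting, $\E(1-q(\tilde h))\geq\frac1{1920}$.

It remains to remove the shift. By the last bound, $\E(1-q(h+f))\geq\frac1{1920}$ for some deterministic $f:\Lambda\to[0,a/n]$, and any such $f$ has $\sum_vf_v^2\leq(81a)^2$. The density of the law of $h+f$ with respect to that of $h$ has second moment $\exp(\sum_vf_v^2/\epsilon^2)$. As $0\leq1-q\leq1$, the Cauchy--Schwarz inequality gives
$$\E(1-q(h))\geq1920^{-2}e^{-(81a/\epsilon)^2}=:4\delta\,.\qedhere$$
\end{proof}

For an integer $w\geq10$, a \emph{$w$-brick} is a closed $12w\times3w$ rectangle in $\mathbb R^2$, in any position and orientation. A subgraph of $\Z^2$ \emph{crosses} the brick if, drawn in the plane, it contains a curve in the brick that joins the two short sides.

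\begin{lemma}\label{lem-bricks}
Let $10\leq w\leq n/10$. Let $R_1,\ldots,R_m$ be $w$-bricks, each within distance $1$ of $U$, whose centers are at least $200w$ apart. Then
$$\P\otimes\pi^A(\cC^A\mbox{ crosses every }R_i)\leq(1-\delta)^m\,.$$
\end{lemma}
\begin{proof}
Given a $w$-brick $R$, take orthonormal coordinates in which $R=[-6w,6w]\times[2w,5w]$. Let $z\in\Z^2$ be within distance $1$ of the origin of these coordinates, and put $R^*=z+\Lambda_{40w}$. Consider the four rotations of $R$ about $z$ by multiples of $90$ degrees. By symmetry, $\cC^{R^*}$ crosses each of them with the same probability $p$ under $\P\otimes\pi^{R^*}$. Crossings of consecutive rotations must meet. So if all four are crossed, $\cC^{R^*}$ contains a circuit around $z$ whose points are at distance between $2w-1$ and $8w+1$ from $z$. This is the event $\Circ$ at scale $w$, translated by $z$. Lemma~\ref{lem-circuit} gives $1-4(1-p)\leq1-4\delta$, that is, $p\leq1-\delta$.

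All of $R^*$ lies within distance $61w$ of the center of $R$. Hence the boxes $R_i^*$ are at mutual distances greater than $1$. They also lie within distance $70w\leq7n$ of $U$, and so are contained in $A$. Now apply Lemma~\ref{lem-basic}(b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop-distance}}\label{sec-distance}

Fix an integer $M$ with $(1-\delta)^M\leq2^{-12}$, and define $\eta>0$ by $(1+2\eta)^2=1+(400M)^{-2}$. The next lemma shows that a path gains a fixed factor in length from its bending at a single scale.

\begin{lemma}\label{lem-one-scale}
Let $10\leq w\leq n/10$ and $W=200Mw$. Let $x,y\in U$ with $k=\lfloor|x-y|/W\rfloor\geq1$. Outside an event of $\P\otimes\pi^A$-probability at most $2^{-k}$, every path of $\cC^A$ in $U$ from $x$ to $y$ visits, in order, vertices $x_0,\ldots,x_{2k}$ with
$$\sum_{i=1}^{2k}|x_i-x_{i-1}|\geq(1+2\eta)kW\,.$$
\end{lemma}
\begin{proof}
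Use orthonormal coordinates $z=(z',z'')$ in which $x=(0,0)$ and $y=(|x-y|,0)$. Given a path $\gamma$ as in the statement and $0\leq i\leq k$, let $p_i$ be its first vertex with $p_i'\geq iW$. Thus $p_0=x$ and $p_i'<iW+1$. Let $\gamma_i$ be the part of $\gamma$ from $p_{i-1}$ to $p_i$, and let
$$H_i=\max_{z\in\gamma_i}|z''-p_{i-1}''|\,.$$

Suppose that $\sum_iH_i\geq kw/2$. Take $x_{2i}=p_i$, and let $x_{2i-1}$ be a vertex of $\gamma_i$ attaining $H_i$. The increments of the first coordinate along $x_0,\ldots,x_{2k}$ sum to at least $kW$. The absolute increments of the second coordinate sum to at least $kw/2$. By the triangle inequality,
$$\sum_i|x_i-x_{i-1}|\geq\sqrt{(kW)^2+(kw/2)^2}=(1+2\eta)kW\,.$$

It remains to bound the probability that some path has $\sum_iH_i<kw/2$. For such a path, record the integers $j_i=\lfloor p_i''/w\rfloor$ and the set $I=\{i:H_i\leq w\}$. Then $j_0=0$, $\#I\geq k/2$, and
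$$\sum_i|j_i-j_{i-1}|\leq\sum_i(H_i/w+1)\leq2k\,.$$
Choosing the absolute increments, their signs and the set $I$, we find at most $\binom{3k}{k}2^k2^k\leq2^{5k}$ possible records. For $i\in I$, the path $\gamma_i$ stays in the strip $(j_{i-1}-1)w\leq z''\leq(j_{i-1}+2)w$. It therefore crosses the $M$ bricks
$$\big\{z\mbox{ in this strip}:\ |z'-(i-1)W-(200l-100)w|\leq6w\big\}\,,\qquad l=1,\ldots,M\,.$$
So a record that can arise from a path in $U$ determines at least $Mk/2$ bricks, all crossed by $\cC^A$, to which Lemma~\ref{lem-bricks} applies. The total probability is at most $2^{5k}(1-\delta)^{Mk/2}\leq2^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-distance}]
Fix $J$ with $(1+\eta)^J\geq2\lambda$. Put $L=\lceil\log n\rceil$ and $r_0=0$, and for $1\leq j\leq J$ put
$$w_j=L^{3j}\,,\qquad W_j=200Mw_j\,,\qquad r_j=L^2W_j\,.$$
For $n\geq n_0(\epsilon,\lambda)$ we have
\begin{equation}\label{eq-n-large}
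10\leq w_j\leq n/10\,,\qquad 2r_{j-1}\leq\eta W_j\,,\qquad r_J\leq n/2\,,\qquad J(\#U)^22^{-L^2}\leq n^{-3}\,.
\end{equation}
Hence, with probability at least $1-n^{-3}$, the conclusion of Lemma~\ref{lem-one-scale} holds with $w=w_j$ for all $1\leq j\leq J$ and all $x,y\in U$ with $|x-y|\geq r_j$. On this event we show by induction on $j$ that every path $\gamma$ of $\cC^A$ in $U$, with endpoints $x$ and $y$, satisfies
\begin{equation}\label{eq-induction}
|\gamma|\geq(1+\eta)^j\big(|x-y|-r_j\big)\,.
\end{equation}
This is trivial if $j=0$ or $|x-y|<r_j$. Otherwise, cut $\gamma$ at the vertices given by Lemma~\ref{lem-one-scale} and apply the induction hypothesis to the $2k$ pieces between them:
$$|\gamma|\geq(1+\eta)^{j-1}\big((1+2\eta)kW_j-2kr_{j-1}\big)\geq(1+\eta)^jkW_j\,.$$
Since $kW_j\geq|x-y|-r_j$, this proves \eqref{eq-induction}. A path across $U$ has $|x-y|\geq n$, so the case $j=J$ gives $|\gamma|\geq\lambda n$.
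\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} for $T>0$}

\noindent{\bf Step 1: a power law.} The average of $h$ over $B$ is Gaussian with variance $\epsilon^2/\#B$, so its density is at most $\sqrt{\#B}/\epsilon$. It is independent of the field obtained from $h$ by subtracting this average on $B$. Integrating it out first and recalling \eqref{eq-def-T}, we get
$$\#B\cdot m_{50n}\leq\E\sum_{v\in B}D^\Lambda_v\leq\frac{\sqrt{\#B}}{\epsilon}\,\E\cT\,,$$
where the first inequality follows from \eqref{eq-monotone}. Also by \eqref{eq-monotone}, $\E D^A_v\leq m_n$ for $v\in U$. Since $\sqrt{\#B}\geq20n$ and $\#U\leq488n^2$, Propositions~\ref{prop-tension} and~\ref{prop-distance} with $K=\lambda n$ yield
\begin{equation}\label{eq-recursion}
m_{50n}\leq\frac{200}{\epsilon\lambda}\,m_n+\frac{24}{\epsilon}\,n^{-3}\qquad\mbox{for }n\geq n_0(\epsilon,\lambda)\,.
\end{equation}
Take $\lambda=\lceil400\cdot50^3/\epsilon\rceil$. Then $u_n=n^3m_n$ satisfies $u_{50n}\leq\frac12u_n+24\cdot50^3/\epsilon$ for $n\geq n_0$, and $u_n\leq n^3$ always. So $u_n$ is bounded along the powers of $50$ by a constant depending only on $\epsilon$. In particular, we can fix $\ell=\ell(\epsilon)\geq1$ such that
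\begin{equation}\label{eq-criterion}
(2\ell+1)^2m_\ell\leq8^{-4}\,.
\end{equation}

\noindent{\bf Step 2: exponential decay.} Tile $\Z^2$ by the boxes $Q_z=(2\ell+1)z+\Lambda_\ell$, $z\in\Z^2$, and put $Q_z^*=(2\ell+1)z+\Lambda_{2\ell}$. By Lemma~\ref{lem-basic}(a), \eqref{eq-monotone} and \eqref{eq-criterion},
$$\P\otimes\pi^{Q_z^*}\big(\cC^{Q_z^*}\mbox{ has a vertex in }Q_z\big)\leq8^{-4}\,.$$
Let $k=\lfloor N/(2\ell+1)\rfloor$. If $o\in\cC^{\Lambda_N}$, follow an open path from $o$ to $\partial\Lambda_N$ and erase loops from the sequence of tiles that it visits. The first $k$ tiles give a self-avoiding walk $z_1=o,z_2,\ldots,z_k$ such that each $Q_{z_i}$ contains a vertex of $\cC^{\Lambda_N}$ and each $Q^*_{z_i}$ lies in $\Lambda_N$. There are at most $4^k$ such walks. In each of them at least $k/4$ sites are congruent modulo $2\Z^2$, and the corresponding boxes $Q^*_{z_i}$ are at mutual distances at least $2$. Lemma~\ref{lem-basic} now gives
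$$m_N\leq4^k\,(8^{-4})^{k/4}=2^{-k}\,.$$
Thus $2m_N\leq4\cdot2^{-N/(2\ell+1)}$, and the theorem holds with $c=1/(5\ell)$.\qed

\begin{remark}
For $\epsilon\leq1$, the quantities $1/\delta$, $M$, $1/\eta$ and $J$ can all be taken to be at most $\exp(O(\epsilon^{-2}))$. So \eqref{eq-n-large} holds once $\log n\geq\exp(C\epsilon^{-2})$ for an absolute constant $C$, and $\ell$ is polynomial in $n_0$ and $1/\epsilon$. The proof therefore also gives $1/c\leq\exp(\exp(O(\epsilon^{-2})))$. This bound on the correlation length was obtained by Bar-Nir \cite{Bar22} from a quantitative version of \cite{AB99}.
\end{remark}

\section{Exponential decay at zero temperature}\label{sec-zero}

Fix $N$. For almost every field, the energy has a unique minimizer under each of the two boundary conditions, and $\mu^{\Lambda_N,\pm}$ converges to the point mass at that minimizer as $\beta\to\infty$. The constant $c$ of Section~\ref{sec-positive} does not depend on $\beta$. By bounded convergence, the inequality of Theorem~\ref{thm-main} holds at $T=0$ with the same constant.\qed

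\end{document}
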